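# HyperCTL\* model checking without counters or alternating automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Clarkson, Finkbeiner, Koleini, Micinski, Rabe and Sánchez on the complexity of HyperCTL\* model checking at each alternation depth. The lower bound replaces nested counters by one equality test and one induction axiom. The upper bound replaces complementation and alternation removal by one elementary lemma.

## 1. Introduction

### Definitions

Let $K=(S,s_0,\delta,AP,L)$ be a finite Kripke structure in which every state has a successor. Formulas are in negation normal form. They are built from literals ($a_x$, $\neg a_x$, true, false) using $\wedge,\vee,\mathsf X,\mathsf U,\mathsf R,\exists x,\forall x$, with the usual abbreviations $\mathsf F,\mathsf G$. Each variable is bound once. The *parent* of a quantifier is the nearest quantifier above it.

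We evaluate formulas on infinite words $w$ over $\Sigma=S^{\mathrm{Var}}$, which have one track per variable. For a letter $\sigma$, let $\mathrm{start}_x(\sigma)$ be $\sigma(y)$ if the parent of $x$ binds $y$, and $s_0$ if $x$ has no parent.

- The atom $a_x$ holds if $a\in L(w_0(x))$.
- The formula $\exists x\,\psi$ holds if $\psi$ holds after track $x$ is overwritten by some path of $K$ from $\mathrm{start}_x(w_0)$. The quantifier $\forall$ is dual.
- The other operators are as in LTL.

A formula holds *at $i$* if it holds on $w_iw_{i+1}\cdots$. A *specification* is a Boolean combination of closed formulas that begin with a quantifier. Its truth does not depend on $w$. This is the semantics of [1].

A quantifier that has a parent is *costly* unless one of the following holds:

- Both are existential, and the branch between them enters no left operand of $\mathsf U$ and no right operand of $\mathsf R$.
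- Both are universal, and the branch between them enters no left operand of $\mathsf R$ and no right operand of $\mathsf U$.

Negating a formula preserves which quantifiers are costly. Let $d(\varphi)$ be the largest number of costly quantifiers on a branch. For prenex formulas this is the number of alternations. The depth of [1] charges every change of quantifier and every $\mathsf U$ and $\mathsf R$, so it is at least $d(\varphi)$.

Put $g_c(0,n)=n$ and $g_c(k+1,n)=c^{g_c(k,n)}$. The class $k$-EXPSPACE is deterministic space $g_2(k,n^{O(1)})$, so $0$-EXPSPACE is PSPACE.

**Theorem.** Fix $k\ge0$.

**(a)** For specifications with $d(\varphi)\le k$, whether $K\models\varphi$ can be decided in nondeterministic space
$$O\big(g_c(k,b)+\log|K|\big),\qquad b=|\varphi|\,\lceil\log_2(|S|+3)\rceil,$$
where $c$ is an absolute constant.

**(b)** The problem is $k$-EXPSPACE-hard under polynomial-time reductions. This holds for one fixed two-state structure and prenex formulas with $k$ alternations whose only temporal operators are $\mathsf X,\mathsf F,\mathsf G$.

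This gives the main theorem of [1].

- In the size of the formula, with $K$ fixed, we have $b=O(|\varphi|)$. So the problem is complete for $\mathrm{NSPACE}(g_{c'}(k,|\varphi|))$ for some $c'$.
- In the size of the structure, with $\varphi$ fixed, we have $b=O(\log|K|)$. So the problem is in NL for $k=0$, and in $\mathrm{NSPACE}(g_c(k-1,|K|^{O(1)}))$ for $k\geq1$.

The printed statement in [1] omits this last polynomial. Section 4 proves that bound verbatim under the printed definition of depth, and explains why the polynomial is needed under the convention used for hardness.

### Previous proofs

The proof in [1] reduces both directions to the theorem of Sistla, Vardi and Wolper on quantified propositional temporal logic [2]. That theorem contains the work: Büchi complementation for the upper bound, and nested counters in the style of Stockmeyer [3] for the lower bound.

The simplest direct upper bound I know for the full logic is due to Finkbeiner, Rabe and Sánchez [4]. It uses alternating Büchi automata, the Miyano–Hayashi construction [5], and Kupferman–Vardi complementation [6]. For prenex formulas, LTL translation and Büchi complementation suffice [7]. Bozzelli, Maubert and Pinchinat [8] treat an extension with past operators using two-way alternating automata. Rabe [9] also proves hardness in $|K|$, which is not part of the theorem above.

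### What is new

The complexity classification is known. The contribution is the proof.

1. **The lower bound has no counters.** Counter constructions force a correct encoding at every level, with formulas for zero, maximum and increment. We never check the encoding. Our reduction is sound for an *arbitrary* relation between tape cells, so its one recursive formula only has to work on one intended word.
2. **The upper bound uses no results of automata theory.** Lemma 4 handles both negation and quantifiers nested under temporal operators.

The proof cites only two general facts, valid for constructible $s\ge\log n$:

- $\mathrm{NSPACE}(s)\subseteq\mathrm{DSPACE}(s^2)$ [10]. This places $\mathrm{NSPACE}(g_c(k,n))$ inside $k$-EXPSPACE.
- $\mathrm{NSPACE}(s)$ is closed under complement [11]. This is unavoidable, since the theorem for $\forall x\,\mathsf G\neg a_x$ already implies NL = coNL.

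Several ingredients are borrowed. Recursive equality tests are standard [3, 12]. Treating intended and arbitrary models differently follows Compton and Henson [13], and our induction axiom resembles Otto's criterion for grids [14]. Hardness for $k=0$ is the argument of Sistla and Clarke [15]. Our transducers are a variant of temporal testers [16]. Lemma 4 combines Büchi's profiles [2, 17] with backward determinism, as in Carton and Michel [18].

## 2. The lower bound

### Computations

Let $M$ be a deterministic Turing machine with one one-way infinite tape. Suppose that on inputs of length $n\ge1$ it uses fewer than $N_*=g_2(k,m)$ cells, where $m>n$ is polynomial in $n$.

Let $\Gamma$ consist of the tape symbols (including the blank $\square$), the pairs (state, tape symbol), and a separator $\#$. Write the initial configuration as $\gamma_1\cdots\gamma_n$, and put $\gamma_0=\#$. Let $f:\Gamma^3\to\Gamma$ give the next content of the middle one of three adjacent cells. We let $f$ keep every $\#$ and create none, so a head that moves onto a $\#$ disappears.

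For any $N>n$, define a sequence $z$ *of row length $N$* by
$$z_0\cdots z_N=\#\,\gamma_1\cdots\gamma_n\,\square\cdots\square\,\#,\qquad z_{t+N+1}=f(z_t,z_{t+1},z_{t+2})\quad(t\ge0).\tag{1}$$
It has $\#$ exactly at the multiples of $N$. It lists the configurations of $M$ as long as they fit, and contains no head afterwards. Hence:

> If $z$ contains an accepting symbol for **some** $N>n$, then $M$ accepts. If $M$ accepts, then $z$ contains an accepting symbol for $N=N_*$.

### Sets and positions

Let $K$ have two states and all four edges, with a proposition $a$ true in exactly one state. After the first step, a path spells an arbitrary subset of $\mathbb N$. We put one $\mathsf X$ in front of the matrix, regard each variable $P$ as such a set, and write $P$ for $a_P$.

Take a set variable $P_\gamma$ for each $\gamma\in\Gamma$. Let $\mathrm{Part}$ be $\mathsf G(\text{exactly one }P_\gamma\text{ holds})$. Let $\mathrm{Acc}$ be the disjunction of the $P_\gamma$ with $\gamma$ accepting.

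If $k=0$, then $N_*=m$. We quantify the $P_\gamma$ existentially and state (1) directly:
$$\mathrm{Part}\wedge\mathsf F\,\mathrm{Acc}\wedge\bigwedge_{t\le m}\mathsf X^tP_{z_t}\wedge\mathsf G\bigwedge_{\alpha,\beta,\gamma}\big(P_\alpha\wedge\mathsf XP_\beta\wedge\mathsf X^2P_\gamma\to\mathsf X^{m+1}P_{f(\alpha,\beta,\gamma)}\big).$$

From now on let $k\ge1$. The formula $\mathrm{one}(\theta)=\mathsf F\theta\wedge\mathsf G(\theta\to\mathsf{XG}\neg\theta)$ says that $\theta$ holds exactly once. Lowercase variables $p$ are guarded by $\mathrm{one}(p)$, so they denote positions. Define
$$\theta(p):=\mathsf F(p\wedge\theta),\qquad p<q:=\mathsf F(p\wedge\mathsf{XF}q),\qquad I_{pq}:=\mathsf G\neg p\wedge\mathsf Fq.$$
The formula $I_{pq}$ holds exactly at the positions $t$ with $p<t\le q$.

All of these formulas are quantifier-free. No quantifier below occurs under a temporal operator, so the usual prenex rules apply. We write $\Pi_h$ for a prefix of $h$ alternating blocks, possibly empty, beginning with $\forall$.

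### Names

We describe finite words using further sets $H_0,\dots,H_{k-1}$, $B_1,\dots,B_m$ and $D$.

- A *name of level $0$* is a single position, marked $H_0$, carrying arbitrary bits $B_1,\dots,B_m$.
- A *name of level $h+1$* is a position marked $H_{h+1}$, followed by all names of level $h$ in a fixed order. These are its *entries*. It assigns each entry an arbitrary bit, stored in $D$ at the entry's first position. This bit is not part of the entry itself.

There are $g_2(h+1,m)$ names of level $h$, and hence $N_*$ names of level $k-1$. Define
$$\begin{aligned}
p'\in_h p\;&:=\;p<p'\wedge H_h(p')\wedge\mathsf G\neg(I_{pp'}\wedge H_{h+1}),\\
E_0(p,q)\;&:=\;\textstyle\bigwedge_{i\le m}\big(B_i(p)\leftrightarrow B_i(q)\big),\\
E_{h+1}(p,q)\;&:=\;\forall p',q'\,\big[\,p'\in_h p\wedge q'\in_h q\wedge E_h(p',q')\to(D(p')\leftrightarrow D(q'))\,\big].
\end{aligned}$$
The recursive call occurs once, negatively. So $E_h$ is $\Pi_h$ and has size $O(m+h)$.

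**Lemma 1.** In a concatenation of names of level $k-1$, let $p,q\in H_h$. Then $E_h(p,q)$ holds iff the names of level $h$ starting at $p$ and $q$ are equal.

*Proof.* Level $0$ is clear. At level $h+1$, the formula $p'\in_h p$ selects the first positions of the entries of the name at $p$. Both names list every entry once. By induction, $E_{h+1}$ says that they assign the same bit to each entry. ∎

### The formula

Call the elements of $C:=H_{k-1}$ *cells*, and define
$$\begin{aligned}
\mathrm{next}(p,q)&:=C(q)\wedge\mathrm{one}(I_{pq}\wedge C),\\
p\prec q&:=C(p)\wedge C(q)\wedge\mathrm{one}(I_{pq}\wedge P_\#)\wedge E_{k-1}(p,q).
\end{aligned}$$
The first formula says that $q$ is the first cell after $p$. The second is intended to say that $q$ is the same tape cell as $p$, one row later.

The sentence $\Phi$ existentially quantifies all the sets and the positions $u_0,\dots,u_n,v,y$. It asserts the conjunction of
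$$\mathrm{Part}\wedge\mathsf{GF}C\wedge C(u_0)\wedge C(v)\wedge C(y)\wedge u_0<y\wedge\mathrm{Acc}(y),\tag2$$
$$\bigwedge_{i<n}\mathrm{next}(u_i,u_{i+1})\wedge\bigwedge_{i\le n}P_{\gamma_i}(u_i)\wedge u_n<v\wedge\mathsf G(I_{u_nv}\wedge\neg v\to P_\square)\wedge P_\#(v),\tag3$$
and the *induction axiom*
$$\begin{aligned}
u_0\prec v\ \wedge\ \forall p,p',p'',q,q'\,\Big[\,&p\prec q\wedge\mathrm{next}(p,p')\wedge\mathrm{next}(p',p'')\wedge\mathrm{next}(q,q')\ \to\\
&p'\prec q'\wedge\bigwedge_{\alpha,\beta,\gamma}\big(P_\alpha(p)\wedge P_\beta(p')\wedge P_\gamma(p'')\to P_{f(\alpha,\beta,\gamma)}(q')\big)\Big].
\end{aligned}\tag4$$
Since $\prec$ is $\Pi_{k-1}$, both it and its negation are $\Pi_k$. Hence (4) is $\Pi_k$. So $\Phi$ has a prenex form with $k$ alternations, computable in polynomial time.

**If $M$ accepts, then $\Phi$ holds.** Enumerate the $N_*$ names of level $k-1$ and repeat this list forever. Number the cells $0,1,2,\dots$. Label cell $t$ with $z_t$, for row length $N_*$, and label all other positions $\square$.

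By Lemma 1, $E_{k-1}$ relates cells $t$ and $t'$ iff $t\equiv t'\pmod{N_*}$. Counting separators, $\prec$ relates them iff $t'=t+N_*$. Take $u_i$ to be cell $i$, $v$ to be cell $N_*$, and $y$ to be an accepting cell. Then (2)–(4) hold.

**If $\Phi$ holds, then $M$ accepts.** Take any witnesses. Number the cells from $u_0$ onwards as $0,1,2,\dots$, and let $v$ be cell $N$. By (3), $N>n$ and cells $0,\dots,N$ carry the initial segment in (1).

By (4) and induction on $t$, cell $t$ is $\prec$-related to cell $t+N$ for every $t$. The last conjunct of (4) then gives the recurrence in (1). So the cells spell the sequence $z$ of row length $N$. By (2) it contains an accepting symbol, and $M$ accepts.

This direction did not use the definition of $\prec$, which is why names need not be checked. Part (b) is proved. ∎

## 3. The upper bound

A *transducer* has a finite set $Q$ of states, a set of edges in $Q\times\Sigma\times Q$, an output bit on each edge, and *fairness sets* of edges $F_1,\dots,F_r$. A *run* on $w$ is an infinite path labelled $w$, starting anywhere. It is *fair* if it meets each $F_j$ infinitely often. The *width* is $r$ plus the number of bits used to write a state.

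A transducer **guesses** $\psi$ if every word has a fair run and, for all $w$ and $i$,
$$\psi\text{ holds at position }i\text{ of }w\iff\text{some fair run on }w\text{ outputs }1\text{ at }i.$$
It **decides** $\psi$ if, in addition, all fair runs on the same word have the same output. Flipping the outputs then decides $\neg\psi$. A literal is decided with width $0$.

**Lemma 2 (operators).** Apply one of $\wedge,\vee,\mathsf X,\mathsf U,\mathsf R$ to operands that are decided with total width $\ell$. The result is decided with width at most $\ell+2$. The same holds with "guessed" in place of "decided", provided that a left operand of $\mathsf U$ or a right operand of $\mathsf R$ is still decided.

*Proof.* Run the given transducers side by side, keeping their fairness sets. Call their output sequences $\alpha$ and $\beta$.

- For $\wedge$ and $\vee$, combine the output bits.
- For $\mathsf X$, add a state bit $t$, require $t_i=\alpha_i$, and output $t_{i+1}$.
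- For $\mathsf U$, add a state bit $t$, require $t_i=\beta_i\vee(\alpha_i\wedge t_{i+1})$, and output $t_i$. Add the fairness set $\neg t_i\vee\beta_i$.
- For $\mathsf R$, apply $\alpha\,\mathsf R\,\beta=\neg(\neg\alpha\,\mathsf U\,\neg\beta)$ to the bit sequences.

For $\mathsf U$, the truth sequence of $\alpha\,\mathsf U\,\beta$ is a fair choice of $t$, and it is the only one. Indeed, the recurrence forces $t_i=1$ wherever $\alpha\,\mathsf U\,\beta$ holds. If $t_i=1$, it keeps $\alpha=t=1$ until $\beta$ holds, which fairness guarantees.

So the new fair runs correspond to independent choices of fair runs for the operands, and they output the operator applied to the operands' outputs. This proves the first claim.

For the second, the operators are monotone, so every output $1$ is correct. Conversely, a witness that the compound formula holds at $i$ uses at most one position of each operand that is only guessed. Choose runs that output $1$ at those positions. ∎

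**Lemma 3 (quantifiers).** If $\psi$ is guessed with width $\ell$, then $\exists x\,\psi$ is guessed with width $\ell+\lceil\log_2(|S|+1)\rceil$.

*Proof.* Add a register $s\in S\cup\{\bot\}$ to the transducer $A$ for $\psi$. On a letter $\sigma$, proceed as follows.

- If $s=\bot$, feed $\sigma$ to $A$, output $0$, and choose the next $s$ freely.
- If $s\in S$, feed $A$ the letter $\sigma$ with component $x$ replaced by $s$, and choose the next $s$ in $\delta(s)$. Output $1$ iff $A$ does and $s=\mathrm{start}_x(\sigma)$.

Staying at $\bot$ gives a fair run on every word. If a fair run outputs $1$ at $i$, then from $i$ onwards the register spells a path witnessing $\exists x\,\psi$. Conversely, given a witnessing path at $i$, stay at $\bot$ before $i$ and then follow the path. On the resulting word, $A$ has a fair run that outputs $1$ at $i$. ∎

**Lemma 4 (from guessing to deciding).** If $\psi$ is guessed with width $\ell$, then it is decided with width at most $5\cdot4^\ell$.

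*Proof.* Let $A$ guess $\psi$. For a word $w$, let $Z_i^*$ be the set of states from which $A$ has a fair run on $w_iw_{i+1}\cdots$. Then:

- $\psi$ holds at $i$ iff some $w_i$-edge with output $1$ enters $Z^*_{i+1}$.
- $Z^*_i=\mathrm{pre}_{w_i}(Z^*_{i+1})$, where $\mathrm{pre}_\sigma(Z)$ is the set of states with a $\sigma$-edge into $Z$.

We guess the sets $Z_i^*$ and check this backward recurrence. It then suffices to certify the guess at infinitely many positions.

*Profiles.* The *profile* $[u]$ of a finite word $u$ is the set of triples $(p,J,q)$ such that some path labelled $u$ from $p$ to $q$ meets exactly the sets $F_j$ with $j\in J$. A profile takes at most $|Q|^22^r\le4^\ell$ bits. From $\mu=[u]$ we compute $\mu\sigma=[u\sigma]$ by appending $\sigma$-edges.

For a profile $e$, let $W(e)$ be the set of states $q_0$ that begin an infinite chain $(q_0,J_1,q_1),(q_1,J_2,q_2),\dots$ in $e$ in which every index $j$ lies in infinitely many $J_t$. If $u_1,u_2,\dots$ are nonempty words of profile $e$, then $W(e)$ is exactly the set of states with a fair run on $u_1u_2\cdots$.

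Every $w$ factors into nonempty words $u_0u_1u_2\cdots$ with $[u_1]=[u_2]=\cdots$. To see this, colour each pair $i<j$ by $[w_i\cdots w_{j-1}]$. Choose an infinite set $T$ of positive integers whose pairs use as few colours as possible, and let $e$ be one of those colours. Only finitely many $i\in T$ have no later $e$-neighbour in $T$, since otherwise they would form an infinite set with fewer colours. Start beyond them and follow pairs of colour $e$ forever.

*The new transducer.* Its states are triples $(Z,e,\mu)$, where $Z\subseteq Q$, $e$ is a profile, and $\mu$ is a profile or $\bot$. Put $\bot\sigma=\bot$. There is a $\sigma$-edge from $(Z,e,\mu)$ to $(Z',e,\mu')$ if $Z=\mathrm{pre}_\sigma(Z')$ and either $\mu'=\mu\sigma$ or
$$\mu\sigma\in\{e,\bot\},\qquad\mu'=[\varepsilon],\qquad Z'=W(e).\tag5$$
Edges satisfying (5) are *resets*, and they form the only fairness set. An edge outputs $1$ iff some $\sigma$-edge of $A$ with output $1$ enters $Z'$. The width is at most $2^\ell+4^\ell+(4^\ell+1)+1\le5\cdot4^\ell$.

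Every word has a fair run: use the sets $Z_i^*$ and the factorization above, start with $\mu=\bot$, and reset at the end of each factor.

Conversely, in any fair run the word read from just after one reset through the next has profile $e$. Hence $Z_i=W(e)=Z_i^*$ just after every reset. The backward recurrence gives $Z_i=Z_i^*$ for all $i$, so every output is correct. ∎

### The induction

Put $b_j=g_{32}(j,b)$.

**Claim.** Let $\theta=\exists x\,\psi$ be a subformula of $\varphi$ or of the negation normal form of $\neg\varphi$. If every branch of $\theta$ has at most $j$ costly quantifiers below the root, then $\theta$ is guessed with width at most $b_j$.

*Proof.* Use induction on $j$. Cut the syntax tree at the topmost costly quantifiers below the root. There are none if $j=0$. Each cut-off formula, or its negation, satisfies the hypothesis for $j-1$. By Lemma 4 it is decided with width at most $5\cdot4^{b_{j-1}}$.

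The remaining quantifiers are all existential, and none lies in a left operand of $\mathsf U$ or a right operand of $\mathsf R$. Those operands are therefore decided, by Lemma 2. So Lemmas 2 and 3 yield a transducer that guesses $\theta$.

Each remaining node adds at most $\lceil\log_2(|S|+3)\rceil$ to the width. The total is at most $b$ if $j=0$. Otherwise it is at most
$$b+5|\varphi|\,4^{b_{j-1}}\le6\,b_{j-1}4^{b_{j-1}}\le32^{b_{j-1}}=b_j.\qquad∎$$

### The algorithm

Since nondeterministic space is closed under complement, we can evaluate the outermost quantified subformulas of $\varphi$ one at a time, negating the universal ones. So let $\theta$ be closed and existential, and apply the Claim with $j=k$.

If $k\ge1$, first write out in full the transducers that guess the cut-off formulas or their negations. They have width at most $b_{k-1}$, and $|\Sigma|\le2^b$. Each edge test in Lemma 4 takes time polynomial in $2^\ell$ and $|\Sigma|$; in particular, $W(e)$ is found from the strongly connected components of $e$. Building and using these tables therefore takes space $2^{O(b_{k-1})}+O(\log|K|)$.

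We do not write out the transducer for $\theta$. Its state has one component per node of the cut tree. Given two states and a letter, the quantifier registers determine the letter fed to each node. One bottom-up pass then checks the edge and finds its output and fairness sets.

The formula $\theta$ is true iff some edge with output $1$ leads to a nonempty closed walk meeting all fairness sets. Guess this lasso edge by edge, storing three states, one letter, and one bit per fairness set. The total space is $O(g_c(k,b)+\log|K|)$ for an absolute constant $c$. Part (a) is proved. ∎

## 4. Remarks on the printed statement

The proof is complete. These remarks only match it to the wording of [1].

**Unconstrained propositions.** In [1], a formula may mention propositions outside $AP$, which each path chooses freely. For each such atom $a_x$, add one bit to track $x$ and to its register in Lemma 3. This at most doubles $b$.

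**If $\mathsf F$ and $\mathsf G$ are charged.** Read literally, the depth in [1] charges every $\mathsf U$ and $\mathsf R$, including those abbreviated by $\mathsf F$ and $\mathsf G$. Both printed upper bounds then hold verbatim. Part (a) covers everything except the bound $g_c(k-1,|K|)$ for fixed $\varphi$ and $k\ge1$.

For that bound, consider a quantifier that is the $k$-th costly one on its branch. All $k$ charges are spent, so its subformula contains no $\mathsf U$ or $\mathsf R$ and depends only on the first $|\varphi|$ letters. A transducer that holds this window of letters in its state decides it with width $O(\log|K|)$. The output is computable in logarithmic space by trying all paths of bounded length. Treat these subformulas as literals. What remains has $d\le k-1$, so Section 3 uses space $O(g_c(k-1,O(\log|K|)))$, within the printed bound.

Hardness cannot be intended under this reading. At depth $0$ the only temporal operator would be $\mathsf X$, which puts the problem in $\mathrm P^{\mathrm{NP}}$.

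**If they are not charged in the matrix.** The hardness proof in [1] assigns depth $k$ to prenex formulas over $\mathsf X,\mathsf F,\mathsf G$ with $k$ alternations. These are the formulas in (b). Under this convention, $|K|$ must be read as $|K|^{O(1)}$, in line with the description of the case $k=1$ as PSPACE in [1]. The linear bound $\mathrm{NSPACE}(|K|)$ is false, as follows.

By the space hierarchy theorem, some language outside $\mathrm{DSPACE}(n^2\log^2n)$ is decided in fewer than $N=(2n-1)(2n)(2n+1)$ cells. Build a structure with $O(n)$ states and edges whose initial state leads to these separately labelled components:

- the two-state structure of Section 2;
- a chain spelling $\gamma_0\cdots\gamma_n\square^\omega$;
- for each of the three factors of $N$, an optional waiting loop followed by a cycle of that length, entered at its only marked state.

Take one path into each cycle, and let $\theta$ say that all three are at their marks. The three lengths are pairwise coprime. So $\theta(p)\wedge\theta(q)\wedge\mathrm{one}(I_{pq}\wedge\theta)$ implies $q=p+N$, and every pair $(p,p+N)$ arises from some choice of paths.

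A fixed $\exists^*\forall^*$ formula now guesses the sets $P_\gamma$ and the chain, and asserts $\mathrm{Part}\wedge\mathsf F\,\mathrm{Acc}$. For all such paths and pairs, it checks the recurrence in (1). When $p=0$, it also checks agreement with the chain before $q$ and a $\#$ at $q$. An $\mathrm{NSPACE}(|K|)$ algorithm for this formula would put the language in $\mathrm{DSPACE}(n^2\log^2n)$ by [10], a contradiction.

## References

1. M. R. Clarkson, B. Finkbeiner, M. Koleini, K. K. Micinski, M. N. Rabe, C. Sánchez. Temporal logics for hyperproperties. POST 2014. arXiv:1401.4492.
2. A. P. Sistla, M. Y. Vardi, P. Wolper. The complementation problem for Büchi automata with applications to temporal logic. *Theoret. Comput. Sci.* 49, 1987.
3. L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic.* PhD thesis, MIT, 1974.
4. B. Finkbeiner, M. N. Rabe, C. Sánchez. Algorithms for model checking HyperLTL and HyperCTL\*. CAV 2015.
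5. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theoret. Comput. Sci.* 32, 1984.
6. O. Kupferman, M. Y. Vardi. Weak alternating automata are not that weak. *ACM Trans. Comput. Logic* 2, 2001.
7. B. Finkbeiner. Logics and algorithms for hyperproperties. arXiv:2501.08063.
8. L. Bozzelli, B. Maubert, S. Pinchinat. Unifying hyper and epistemic temporal logics. FoSSaCS 2015. arXiv:1409.2711.
9. M. N. Rabe. *A Temporal Logic Approach to Information-Flow Control.* PhD thesis, Saarland University, 2016.
10. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.* 4, 1970.
11. N. Immerman. Nondeterministic space is closed under complementation. *SIAM J. Comput.* 17, 1988. R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. *Acta Inform.* 26, 1988.
12. M. Frick, M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Ann. Pure Appl. Logic* 130, 2004.
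13. K. J. Compton, C. W. Henson. A uniform method for proving lower bounds on the computational complexity of logical theories. *Ann. Pure Appl. Logic* 48, 1990.
14. M. Otto. Two variable first-order logic over ordered domains. *J. Symbolic Logic* 66, 2001.
15. A. P. Sistla, E. M. Clarke. The complexity of propositional linear temporal logics. *J. ACM* 32, 1985.
16. Y. Kesten, A. Pnueli. A compositional approach to CTL\* verification. *Theoret. Comput. Sci.* 331, 2005.
17. J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, 1962.
18. O. Carton, M. Michel. Unambiguous Büchi automata. *Theoret. Comput. Sci.* 297, 2003.
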